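\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{mathpazo,microtype}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\hol}{\operatorname{Hol}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}

\title{Cocycle Stability near Toral Automorphisms\\ without Joint Integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
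Periodic cycle functionals are the only obstruction to the cohomological
equation for every $C^{1+\beta}$-small perturbation of an ergodic toral
automorphism. Neither joint integrability nor accessibility is needed, the data
may be just H\"older, and the loss of regularity can be made arbitrarily small.
\end{abstract}

\section{Introduction}

Given a diffeomorphism $f$ of $\T^d$ and a function $\varphi:\T^d\to\R$, the
cohomological equation asks for a continuous $u$ with
\begin{equation}\label{coh}
\varphi(x)=u(fx)-u(x)+\mathrm{const.}\tag{$\star$}
\end{equation}
Periodic orbits give all the obstructions when $f$ is Anosov (Liv\v sic
\cite{Li}) and, for smooth enough $\varphi$, when $f$ is an ergodic automorphism
(Veech \cite{Ve}).

For partially hyperbolic $f$, Katok and Kononenko \cite{KK} attached an
obstruction to each cycle of stable and unstable segments, its \emph{periodic
cycle functional}. When these are the only obstructions the coboundaries form a
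closed set, a property they call \emph{cocycle stability}. They proved this under
a local accessibility condition. Wilkinson \cite{Wi} proved it for all accessible
$f$, and under bunching she obtained $C^s$ solutions from $C^k$ data for $s<k-1$.

Toral automorphisms with a nontrivial center are not accessible. Correa \cite{Co}
treated those that are Katznelson irreducible and sufficiently bunched (see
\S~\ref{ph}), together with their \emph{jointly integrable} perturbations. If $c$
is the central dimension and $c_1$ is the number of eigenvalues of modulus one,
his general theorem needs a $C^{6c+1}$-small perturbation, and more than
$\max\{k+2c_1,2c\}$ derivatives of $\varphi$ for a $C^k$ solution. For
pseudo-Anosov automorphisms with $c=2$ he could drop joint integrability, because
by Rodriguez Hertz \cite{RH} the only alternative is accessibility (see \cite{AU}
for an extension of that dichotomy, still with $c=2$). Later, Li and Shi \cite{LS}
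treated jointly integrable systems in dimension three, and Dong and Wu treated
nilmanifold automorphisms using only null-homotopic cycles (see
\cite[\S~1.3.5]{DQ}).

For larger $c$ there is no such dichotomy, as one sees by perturbing one factor
of a product. Our main result covers all perturbations.

\begin{Thm}\label{A}
Given $c\ge1$ and $\beta\in(0,1)$ there is $R$ such that every Katznelson
irreducible, strongly $R$-bunched $F\in GL(d,\Z)$ of central dimension $c$ has a
$C^{1+\beta}$-neighborhood $\mathcal U$ with the following property. If
$f\in\mathcal U$, and $\varphi$ is a H\"older function (of any exponent) whose
periodic cycle functionals vanish on all null-homotopic $su$-cycles, then
\eqref{coh} has a H\"older solution $u$.

Given also $0<s<r$, one can choose $R=R(c,\beta,r,s)$ and $\mathcal U$ so that $u$
is $C^s$ whenever $f$ and $\varphi$ are $C^r$.
\end{Thm}

Closedness of the coboundaries, and the whole jointly integrable case of the
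existence statement, need only a $C^1$ diffeomorphism.

\begin{Thm}\label{B}
Given $c\ge1$ and $\nu\in(0,1)$ there is $R$ such that, for $F$ as above, every $f$
which is $C^1$-close enough to $F$ satisfies the following for all
$\alpha\in(0,1]$.
\begin{enumerate}[label=(\roman*)]
\item If $\varphi$ is $\alpha$-H\"older, any continuous solution of \eqref{coh} has
H\"older seminorm $[u]_{\nu\alpha}\le K[\varphi]_\alpha$, with $K=K(f,\alpha)$. The
coboundaries are closed among $\alpha$-H\"older functions.
\item If $f$ is jointly integrable, a solution exists for every $\alpha$-H\"older
$\varphi$ whose periodic cycle functionals vanish on null-homotopic $su$-cycles.
\end{enumerate}
\end{Thm}

Suppose the center is the sum of the generalized eigenspaces for the eigenvalues
of modulus one. Then $F$ is strongly $R$-bunched for all $R$, and Katznelson
irreducibility is the same as ergodicity \cite[\S~3.1]{Co}. This gives:

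\begin{Cor}\label{C}
With this splitting, the conclusions of Theorems~\ref{A} and~\ref{B} hold for every
ergodic non-hyperbolic automorphism of a torus and for all $\beta,r,s,\nu$.
\end{Cor}

Katznelson irreducibility is necessary by \cite[\S~3.1]{Co}. In the appendix we show
that some bunching is necessary, and that $s=r$ is impossible even for $f=F$. We do
not optimize $R$. We also leave two questions open: whether $\mathcal U$ can be a
$C^1$-neighborhood, and whether in Corollary~\ref{C} one neighborhood serves for all
pairs $s<r$.

The proof uses neither KAM theory nor Fourier series. In \S~\ref{dense} we show that
$su$-paths with boundedly many legs are dense at a polynomial rate. For $c=2$,
qualitative statements of this kind were obtained by other topological arguments in
\cite{RH,AU}. In \S~\ref{solution} we deduce that \eqref{coh} is solvable as soon as
the holonomy functional is bounded on $su$-paths in $\R^d$ with bounded endpoints.
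That bound comes from the description of an accessibility class in
\S~\ref{graphs}. There we conjugate by $f$ near its fixed point to produce
holonomies that look like translations at every small scale. The scheme is in the
spirit of the Solovay--Kitaev algorithm \cite{DN} and of \cite{Gh}, with an integer
polynomial in place of commutators. Higher regularity is proved in
\S~\ref{regularity}.

\section{Preliminaries}

\subsection{Partial Hyperbolicity}\label{ph}

Let $F\in GL(d,\Z)$ preserve a splitting $\R^d=S\oplus C\oplus U$. We write
$x=x^s+x^c+x^u$, $c=\dim C$ and $A=F|_C$, and $\chi$ for the characteristic
polynomial of $F$.

\begin{Def}
$F$ is \emph{strongly $R$-bunched} if, for some Euclidean norm making the splitting
orthogonal and some $\Lambda>1$,
\[
\|A^{\pm1}\|<\Lambda,\qquad \|F|_S\|,\ \|F^{-1}|_U\|<\lambda:=\Lambda^{-R}.
\]
It is \emph{Katznelson irreducible} if $C\cap\Z^d=\{0\}$.
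\end{Def}

The strong bunching of \cite{Co} implies ours. Katznelson irreducibility means that
no nonconstant rational factor of $\chi$ has all its roots in the spectrum of $A$
\cite[\S~3.1]{Co}. In particular $\chi(1)\neq0$, so any $f$ near $F$ has a fixed point
near $0$. We lift $f$ and $\varphi$ to $\R^d$ and, conjugating by a small translation,
assume $f(0)=0$.

The following facts are standard for $f$ which is $C^1$-close to $F$; see \cite{HPS},
\cite{Fr} and \cite[\S~2, Appendix B]{RH}, and \cite{LW} for non-integer $r$.
\begin{itemize}
\item There are invariant foliations $\W^s,\W^c,\W^u,\W^{cs},\W^{cu}$. Their leaves
are graphs over the corresponding subspaces, with slopes tending to $0$ as $f\to F$.
Stable leaves are contracted by $f$, and unstable leaves by $f^{-1}$, by a factor
$\lambda$.
\item There is a continuous $h:\R^d\to S\oplus U$ with $h\circ f=F\circ h$, such that
$h(x)-x^s-x^u$ is $\Z^d$-periodic and tends to $0$ as $f\to F$. Its fibers are the
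central leaves. It maps $\W^s(x)$ and $\W^u(x)$ homeomorphically onto $h(x)+S$ and
$h(x)+U$.
\item If $f$ is $C^r$ and $R>r$, all the leaves are uniformly $C^r$, with bounds
depending only on $F$ and the $C^r$ norm of $f$.
\end{itemize}
We identify each central leaf with $C$ by $x\mapsto x^c$. Distances, balls and
derivatives in central leaves always refer to this coordinate. In it, $f^{\pm1}$ is
$\Lambda$-Lipschitz. We put $\cC=\W^c(0)$.

The letter $K$ denotes constants that may change from line to line. ``$R$ large''
means large in terms of $c$ and of the exponents in the statement at hand, never in
terms of $F$.

\subsection{Words and Holonomy Functionals}

For $v\in S$, let $vx$ be the point of $\W^s(x)$ with $h(vx)=h(x)+v$. Define $vx$ for
$v\in U$ in the same way. This gives an action on $\R^d$ of
\[
G=G_0\times\Z^d,\qquad G_0=S*U\ \text{(free product)},
\]
where $\Z^d$ acts by translations. We call the elements of $G_0$ \emph{words} and
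their letters $v$ \emph{legs}, of length $|v|$. Words describe $su$-paths in $\R^d$.
The vector $h(gx)-h(x)$ depends only on $g\in G$, so $G$ permutes the central leaves.
Conjugation by $f$ preserves $G$ and $G_0$, acting by $F$ on legs and on $\Z^d$.

For H\"older $\varphi$ put $\hol(n,x)=0$ if $n\in\Z^d$, $\hol(f,x)=\varphi(x)$, and
\[
\hol(v,x)=\begin{cases}
\sum_{j\ge0}\big(\varphi(f^jx)-\varphi(f^jvx)\big)&v\in S,\\[2pt]
-\sum_{j\ge1}\big(\varphi(f^{-j}x)-\varphi(f^{-j}vx)\big)&v\in U.
\end{cases}
\]
These extend to a cocycle over $G\rtimes\langle f\rangle$, that is,
$\hol(gg',x)=\hol(g,g'x)+\hol(g',x)$. In particular
\begin{equation}\label{equiv}
\hol(fgf^{-1},fx)=\hol(g,x)+\varphi(gx)-\varphi(x).
\end{equation}
A continuous solution of \eqref{coh} satisfies
\begin{equation}\label{transfer}
u(gx)-u(x)=\hol(g,x)\qquad(g\in G).
\end{equation}
The hypothesis on periodic cycle functionals in our theorems reads
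\begin{equation}\label{pcf}
\hol(w,x)=0\quad\text{whenever $w\in G_0$ and $wx=x$ in $\R^d$.}\tag{PCF}
\end{equation}

The next lemma is a $C^1$ version of estimates in \cite{RH}. Put $\varepsilon=2/R$.

\begin{lem}\label{leg}
Let $v$ be a leg with $|v|\le L$, where $L\ge1$, and let $x,x'$ lie in one central leaf
at distance at most $\delta\le1$. Then
\begin{gather*}
|(vx)^c-x^c|\le KL^\varepsilon,\qquad |vx-vx'|\le KL^\varepsilon\delta^{1-\varepsilon},\\
|\hol(v,x)-\hol(v,x')|\le K[\varphi]_\alpha(L^\varepsilon\delta^{1-\varepsilon})^\alpha.
\end{gather*}
\end{lem}

\begin{proof}
Say $v\in S$. Let $n\ge0$ be least with $L\lambda^n\le\delta$, so that
$\Lambda^{2n}\le K(L/\delta)^\varepsilon$. For $j\ge n$ the points $f^jx$ and $f^jvx$ are
$K\delta\lambda^{j-n}$-close, and likewise for $x'$. Hence for $0\le j\le n$
\[
|f^jx-f^jx'|\le\Lambda^j\delta,\qquad |f^jvx-f^jvx'|\le K\Lambda^{2n-j}\delta.
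\]
The second estimate is the case $j=0$, and the third follows by summing geometric
series. For the first take $\delta=1$. The vectors $D_j=(f^jvx-f^jx)^c$ satisfy
$D_{j+1}=AD_j+O(1)$ and $D_n=O(1)$, so $|D_0|\le K\Lambda^n$.
\end{proof}

\subsection{Smoothness Along the Center}

For non-integer $\sigma>1$, let $|g|_\sigma$ be the largest of the sup norms of $D^jg$,
$1\le j<\sigma$, and of the seminorm $[D^{\lfloor\sigma\rfloor}g]_{\sigma-\lfloor\sigma\rfloor}$.
We count this seminorm as the derivative of order $\sigma$.

\begin{lem}\label{comp}
There is $N=N(\sigma,c)$ with the following property. Let $g_1,\dots,g_n$ be maps
defined on balls of $C$ or on all of $C$ (the last may be real valued), whose
composition is defined on the domain of $g_1$. Suppose that $D\ge2$ bounds all
$|g_i|_\sigma$, and also the first derivatives of all $g_j\circ\dots\circ g_i$ along the
orbits. Then $|g_n\circ\dots\circ g_1|_\sigma\le(nD)^N$.
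\end{lem}

\begin{proof}
By the chain rule, a derivative of order $k$ is a sum of $O(n^{k-1})$ terms. Each is a
product of $O(k)$ factors, which are derivatives of one $g_i$ or first derivatives of a
partial composition. Between two initial points at distance $t\le1$ each factor changes
by $O(nD^4t^{\sigma-\lfloor\sigma\rfloor})$. For a partial composition this is seen by
changing one $Dg_i$ at a time.
\end{proof}

\begin{lem}\label{smooth}
Let $1<\sigma<r$ be non-integers, $R$ large and $f\in C^r$. For a leg with $|v|\le L$,
seen as a map between central leaves, $|v|_\sigma$ is bounded in terms of $F$, $L$ and
the $C^r$ norm of $f$. If $\varphi\in C^r$, then $|\hol(v,\cdot)|_\sigma$ is also
uniformly bounded on central leaves.
\end{lem}

\begin{proof}
Say $v\in S$. In central coordinates set
$\Theta_n=(f^n|_{\W^c(vx)})^{-1}\circ f^n|_{\W^c(x)}$. Then
$\sup|\Theta_n-v|\le K(\Lambda\lambda)^n$, while $|\Theta_n|_r\le K\Lambda^{3Nn}$ by
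Lemma~\ref{comp}. By interpolation
\[
\|\Theta_{n+1}-\Theta_n\|_{C^\sigma}\le K\Lambda^{((1-R)(1-\sigma/r)+3N)n},
\]
which is summable for $R$ large. The same argument applies to the functions
$\sum_{j<n}(\varphi\circ f^j-\varphi\circ f^j\circ\Theta_n)$, which are
$K(\Lambda\lambda)^n$-close to $\hol(v,\cdot)$.
\end{proof}

Put $\gamma=\beta/2$. Take $r=1+\beta$ and $\sigma=1+2\beta/3$ in the lemma, and
interpolate with uniform convergence. For $R$ large we obtain two facts about words with
a fixed number of legs, seen as maps between central leaves.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} As $f\to F$ in $C^{1+\beta}$, they tend to the identity of $C$ in the
uniform $C^{1+\gamma}$ norm, uniformly for legs of bounded length.
\item\label{S2} For fixed $f\in C^{1+\beta}$, they depend continuously on their legs in
the uniform $C^1$ norm.
\end{enumerate}

\section{Short Words Have Dense Orbits}\label{dense}

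In this section $f$ is only $C^1$-close to $F$.

\subsection{Using Katznelson to Find Lattice Points}

\begin{lem}\label{lattice}
Let an automorphism of a lattice $\Gamma$ preserve a splitting
$\Gamma\otimes\R=B'\oplus C'$, with no eigenvalue common to both summands. Suppose no
nonconstant rational factor of its characteristic polynomial has all its roots among the
eigenvalues on $C'$, and let $c'=\dim C'$. Then for small $\rho$ every translate of
\[
\{x+y:\ x\in B',\ y\in C',\ |x|\le\rho^{-c'-1},\ |y|\le\rho\}
\]
meets $\Gamma$.
\end{lem}

\begin{proof}
The annihilator of $B'$ is invariant under the transpose, has dimension $c'$, and
contains no nonzero vector of the dual lattice $\Gamma^*$. In this situation
Katznelson's lemma \cite[Lemma 3]{Ka} says that every $k\in\Gamma^*\setminus\{0\}$ is at
distance at least $K^{-1}|k|^{-c'}$ from it (compare \cite[\S~3.2]{Co}). So the image of
our set under $k$ is an interval of length at least
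$K^{-1}\big(\rho^{-1}(\rho|k|)^{-c'}+\rho|k|\big)$. This tends to infinity as
$\rho\to0$, uniformly in $k$. But by Khinchin's flatness theorem \cite{KL}, if a convex
body misses $\Gamma$, then for some such $k$ this length is bounded in terms of the
dimension.
\end{proof}

\subsection{Using Homology to Reach Every Point}

\begin{thm}\label{density}
Let $R$ be large and $N_0=4c(c+3)$. For all small $\delta$ and all $x,y\in\R^d$ there is
$g\in G$, with at most $2c+2$ legs of length at most $\delta^{-N_0}$, such that
$gx\in\W^c(y)$ and $|gx-y|\le\delta$.
\end{thm}

The idea is that many integer translates of a cycle slide into one small part of a
central leaf, where there is no room for them to be homologically independent. Filling
the resulting relations, one dimension at a time, gives a $c$-chain whose translates
cannot all avoid $y$.

\begin{proof}
We may assume that $x,y$ lie in the unit cube. Put $M=\lfloor\delta^{-4c}\rfloor$ and
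$L=M^{c+3}$. Let $\Pi:\R^d\to\W^c(y)$ move each point along a stable and then an unstable
leg. Shrinking the two legs gives a homotopy from the identity to $\Pi$.

Set $\delta_0=\delta^2$ and $\delta_{q+1}=K_0L^{2\varepsilon}\delta_q^{1-2\varepsilon}$,
with $K_0$ a large constant. For $R$ large and $\delta$ small we have
$L^\varepsilon\le\delta^{-1}$ and $\delta_{c+1}\le\delta$. Let $X_q$ be the union of the
central balls $B(gx,\delta_q)$ over all $g\in G$ with at most $2q$ legs of length at most
$L$. These sets increase with $q$ and are $\Z^d$-invariant. We must show $y\in X_{c+1}$.
By Lemma~\ref{leg}:
\begin{itemize}
\item[$(*)$] if $p\in X_q$ and $|h(p)|\le L/2$, then the track of $p$ under the homotopy
and the central ball $B(\Pi p,2c\delta^2)$ lie in $X_{q+1}$.
\end{itemize}

Let $e_1,\dots,e_c$ be an orthonormal basis of $C$. By Lemma~\ref{lattice} there are
$n_i\in\Z^d$ with $|n_i^c-e_i/M|\le1/(2cM)$ and $|n_i|\le KM^{c+1}$. For $j\in\R^c$ put
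$n(j)=\sum j_in_i$. Then
\begin{equation}\label{nj}
|n(j)^c|\ge|j|/(2M),\qquad |n(j)|\le KM^{c+1}|j|.
\end{equation}
We use singular chains with coefficients in $\mathbb F_2$. They form a module over
$\mathbb A=\mathbb F_2[t_1^{\pm1},\dots,t_c^{\pm1}]$, where $t_i$ translates by $n_i$.
Call a chain \emph{short} if it lies in a box
$\{p:|h(p)|\le KM^{c+2},\ |p^c|\le KL^\varepsilon\}$, with $K$ independent of
$\delta,x,y$. Polynomials of degree $O(M)$ send short chains to short chains.

\medskip\noindent\emph{Step 1: filling.} We claim that for each $q\le c$ there are nonzero
$p_i\in\mathbb F_2[t_i]$ of degree $O(M)$, divisible by $1+t_i$, and short $|I|$-chains
$\Delta_I$ in $X_q$, for $I\subset\{1,\dots,c\}$ with $|I|\le q$, such that
\begin{equation}\label{koszul}
\Delta_\emptyset=x,\qquad \partial\Delta_I=\sum_{i\in I}p_i\Delta_{I\setminus i}.
\end{equation}
These are the relations of the Koszul complex of $p_1,\dots,p_c$. For $q=0$ take
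$p_i=1+t_i$.

Assume the claim for $q<c$. For $|I|=q+1$ the chain
$z_I=\sum_{i\in I}p_i\Delta_{I\setminus i}$ is a cycle. All the cycles $t_i^jz_I$ with
$0\le j\le2^cM$ are short and lie in $X_q$. Let $Y\subset\W^c(y)$ be the union of the
cubes of a grid of side $\delta^2$ that meet their images under $\Pi$. By $(*)$ we have
$Y\subset X_{q+1}$. By Lemma~\ref{leg}, $Y$ has at most
$K(L^\varepsilon/\delta^2)^c\le M$ cells, so $\bigoplus_IH_q(Y)$ has dimension at most
$2^cM$.

For each $i$, the $2^cM+1$ vectors $([\Pi t_i^jz_I])_I$ are therefore linearly dependent.
This gives a nonzero $m_i\in\mathbb F_2[t_i]$ of degree at most $2^cM$ such that every
$\Pi(m_iz_I)$ bounds in $Y$. Adding the homotopy, we see that $m_iz_I$ bounds a short
chain in $X_{q+1}$. Now replace each $p_i$ by $m_ip_i$ and each $\Delta_J$ by
$(\prod_{i\in J}m_i)\Delta_J$. The relations \eqref{koszul} persist, and $z_I$ becomes
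$(\prod_{i\in I}m_i)z_I$, which bounds a short chain $\Delta_I$ in $X_{q+1}$. This proves
the claim. From now on $q=c$ and $\Delta=\Delta_{\{1,\dots,c\}}$.

\medskip\noindent\emph{Step 2: an intersection number.} Let $\omega$ be a relative cocycle
generating $H^c(\W^c(y),\W^c(y)\setminus\{y\})$. For a $c$-chain $z$ in $\R^d$ put
\[
\iota(z)=\sum_{j\in\Z^c}\omega\big(\Pi(t^{-j}z)\big)\,t^j\in\mathbb A.
\]
By Lemma~\ref{leg}, $\Pi(p+n(j))=n(j)^c+O(1+|j|^\varepsilon)$ for $p$ in a compact set, so
the sum is finite. The map $\iota$ is $\mathbb A$-linear and vanishes on boundaries. We
claim that $\iota(\Delta)\ne0$.

Let $\square_I$ be the face $x+\sum_{i\in I}[0,1]n_i$ with its standard triangulation, and
let $\square$ be the top face. The value of $\iota(\square)$ at $t=(1,\dots,1)$ is the
degree mod $2$ of the proper map $j\mapsto\Pi(x+n(j))$. This map differs sublinearly from
a linear isomorphism, so the value is $1$.

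Write $p_i=(1+t_i)a_i$. The chains $\Delta'_I=(\prod_{i\in I}a_i)\square_I$ also satisfy
\eqref{koszul}. Since $\R^d$ is acyclic, we can choose inductively chains $H_I$, with
$H_\emptyset=0$, such that
\[
\partial H_I=\Delta_I+\Delta'_I+\sum_{i\in I}p_iH_{I\setminus i};
\]
indeed the right side is a cycle at each stage. Therefore
\[
\iota(\Delta)\equiv a_1\cdots a_c\,\iota(\square)\equiv a_1\cdots a_c
\pmod{(p_1,\dots,p_c)}.
\]
The quotient ring is $\bigotimes_i\mathbb F_2[t_i^{\pm1}]/(p_i)$, and $a_i$ is nonzero in
the $i$-th factor because $1+t_i$ is not a unit. So $\iota(\Delta)\neq0$.

\medskip\noindent\emph{Step 3: conclusion.} By Step 2 there are $j\in\Z^c$ and a point $p$
of $\Delta$ with $\Pi(p-n(j))=y$. Since $\Delta$ is short, \eqref{nj} and Lemma~\ref{leg}
give $|j|/(2M)\le K(L|j|)^\varepsilon$. For $R$ large this forces $|j|\le M^{3/2}$. Then
$p-n(j)\in X_c$ has $|h(p-n(j))|\le KM^{c+5/2}\le L/2$, and $y\in X_{c+1}$ by $(*)$.
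\end{proof}

\section{The Accessibility Class of the Fixed Point is a Graph}\label{graphs}

In this section $f$ is $C^{1+\beta}$-close to $F$.

\subsection{Using Katznelson to Find a Contracting Polynomial}

Let $\Ad A$ be the operator $X\mapsto AXA^{-1}$ on $\operatorname{End}(C)$.

\begin{lem}\label{poly}
Let $a>0$ and let $R$ be large. For every small $\mu>0$ there is a Laurent polynomial
$P(t)=\sum_{i=1}^\ell\epsilon_it^{j_i}$, with $\epsilon_i=\pm1$ and $|j_i|\le m$, such that
\[
\|P(A)-\mu I\|\le K\mu^2,\qquad \|P(\Ad A)\|\le K\mu,\qquad
\ell(2m+1)\Lambda^m\le\mu^{-a}.
\]
Here $K$ depends only on $F$.
\end{lem}

\begin{proof}
Let $\mathcal O=\Z[t]/(\chi^{c^2})$. Multiplication by $t$ is an automorphism of this
lattice. The splitting of the spectrum of $F$ gives
$\mathcal O\otimes\R=S'\oplus C'\oplus U'$. Here $C'=\R[t]/(\chi_A^{c^2})$ has dimension
$c^3$, and $\chi_A$ is the characteristic polynomial of $A$.

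The eigenvalues of $\Ad A$ are algebraic, with modulus between $\Lambda^{-2}$ and
$\Lambda^2$. Those that are roots of $\chi$ are thus roots of $\chi_A$. Choose $q\in\Z[t]$,
coprime to $\chi$, which vanishes to order at least $c^2$ at all the others. By
Lemma~\ref{lattice} there is $\xi\in\mathcal O$ with
\[
|\xi^c-\mu q^{-1}|\le\mu^2\ \text{ in }C',\qquad |\xi^s+\xi^u|\le T:=\mu^{-2(c^3+1)}.
\]
If $Q\in\Z[t^{\pm1}]$ represents $\xi$, then $P=qQ$ equals $\mu+O(\mu^2)$ in $C'$. This
gives the first estimate. It gives the second as well, since each generalized eigenspace
of $\Ad A$ is killed by $\chi_A^{c^2}$ or by $q$.

It remains to choose a short $Q$. Let $n$ be least with $\lambda^nT\le1$, and let
$x_j\in\mathcal O$ be nearest to $t^j\xi^s$. Then
\[
x_0=\sum_{j<n}t^{-j}(x_j-t^{-1}x_{j+1})+t^{-n}x_n,
\]
and the ``digits'' $x_j-t^{-1}x_{j+1}$ and $x_n$ lie in a fixed finite subset of
$\mathcal O$. Expand a lattice point $x_0'$ nearest to $\xi^u$ in the same way, with
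$t^{-1}$ in place of $t$. The remainder $\xi-x_0-x_0'$ is bounded. So we get $\ell=O(n)$
and $m=n+O(1)$, where $n=O(\log(1/\mu))$ and $\Lambda^n\le KT^{1/R}$. It suffices to have
$R>2(c^3+1)/a$.
\end{proof}

\subsection{Using the Fixed Point to Produce Small Translations}

We choose constants in the following order, each small in terms of the previous ones:
exponents $b\le1/10$ and $a\le b\gamma/4$ (these determine $R$), then $\mu$ (and with it
$P$), then $\eta$, then $\delta_0$, and finally the neighborhood of $F$. Put
\[
\delta_k=\delta_0(2\mu)^k,\qquad \rho_k=\mu^{bk},\qquad \eta_k=2^{-k}\eta.
\]

\begin{lem}\label{renorm}
There are finite sets $\cG_k\subset G$ of maps preserving $\cC$ with the following
properties. Every $v\in C$ with $|v|\le\delta_k$ is within $\delta_k/4$ of $g(0)$ for some
$g\in\cG_k$, and every $g\in\cG_k$ satisfies
\[
|g(0)|\le2\delta_k,\qquad \|Dg(0)-I\|\le\eta_k,\qquad
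[Dg]_\gamma\le\eta_k\rho_k^{-\gamma}\ \text{ on }B(0,\rho_k).
\]
In particular $\|Dg-I\|\le2\eta_k$ on that ball.
\end{lem}

\begin{proof}
The translation by $n\in\Z^d$ followed by the legs $-n^s,-n^u$ preserves $\cC$; these are
the central translations of \cite{RH}. By \ref{S1} this map tends to $z\mapsto z+n^c$ as
$f\to F$. The vectors $n^c$ are dense in $C$ by Lemma~\ref{lattice}. This gives $\cG_0$.

Suppose $\cG_k$ has been built. For $g,g'\in\cG_k$ let
\[
W(g)=\prod_{i=1}^\ell f^{j_i}g^{\epsilon_i}f^{-j_i},\qquad g^*=W(g')\,W(g)^2.
\]
Below, $o(1)$ is a quantity that, for fixed $\mu$, is made as small as we wish, uniformly
in $k$, by the later choices. Our choices ensure
\[
4\Lambda^m\rho_{k+1}\le\rho_k,\qquad \delta_k=o(\rho_{k+1}),\qquad
\delta_k^\gamma\le2^{-k},\qquad \eta\le\eta_k\rho_k^{-\gamma},
\]
and on $\cC$ we have $\|Df-A\|+[Df]_\gamma=o(\eta)$.

Write $X=Dg(0)-I$ and $X'=Dg'(0)-I$. The inverse of $g$ maps $B(0,\rho_k/2)$ into
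$B(0,\rho_k)$, and there $[Dg^{-1}]_\gamma\le2\eta_k\rho_k^{-\gamma}$. As $f(0)=0$, the
chain rule shows that each factor $\psi=f^jg^{\pm1}f^{-j}$, $|j|\le m$, satisfies
\begin{gather*}
\psi(0)=\pm A^jg(0)+o(\delta_k),\qquad D\psi(0)-I=\pm A^jXA^{-j}+o(\eta_k),\\
[D\psi]_\gamma\le3\Lambda^{3m}\eta_k\rho_k^{-\gamma}\ \text{ on }B(0,2\rho_{k+1}).
\end{gather*}
So $D\psi=I+o(1)$ on this ball. The partial products of the $3\ell$ factors of $g^*$ move
$0$ by $O(\delta_k)$, with a constant depending on $\mu$, and they map $B(0,\rho_{k+1})$
into $B(0,2\rho_{k+1})$. Over a distance $O(\delta_k)$, $D\psi$ varies by $o(\eta_k)$. Hence
the contributions of the factors add up:
\begin{align*}
g^*(0)&=P(A)\big(2g(0)+g'(0)\big)+o(\delta_k),\\
Dg^*(0)-I&=P(\Ad A)(2X+X')+o(\eta_k),\\
[Dg^*]_\gamma&\le18\,\ell\Lambda^{3m}\eta_k\rho_k^{-\gamma}\quad\text{on }B(0,\rho_{k+1}).
\end{align*}
By Lemma~\ref{poly}, for small $\mu$ the second line has norm at most $\eta_{k+1}$. The
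third is at most
$18\mu^{-3a}\eta_k\rho_k^{-\gamma}\le\eta_{k+1}\rho_{k+1}^{-\gamma}$.

Given $|v|\le\delta_{k+1}$, choose $g$ with $g(0)$ within $\delta_k/4$ of $v/(2\mu)$, and
then $g'$ with $g'(0)$ within $\delta_k/4$ of $v/\mu-2g(0)$. Then
\[
|g^*(0)-v|\le\mu\delta_k/4+K\mu^2\delta_k+o(\delta_k)\le\delta_{k+1}/4.
\]
Let $\cG_{k+1}$ consist of the maps $g^*$ obtained in this way.
\end{proof}

\begin{thm}\label{transl}
Let $R$ be large, $\theta>0$, and $f$ close enough to $F$ in $C^{1+\beta}$.
\begin{enumerate}[label=(\roman*)]
\item For all small $\delta$ and all $x,y\in\R^d$ there is $g\in G$ with $gx\in\W^c(y)$,
$|gx-y|\le\delta^2$, and $\|Dg-I\|\le\theta$ on the central ball $B(x,\sqrt\delta)$.
\item Given $x_n\in\R^d$, positive $\tau_n\to0$ and $v\in C$, there are $g_n\in G$ preserving
$\W^c(x_n)$ such that, in the coordinate $z$ given by $x_n+\tau_nz$, the maps $g_n^{\pm1}$
converge to $z\mapsto z\pm v$ locally uniformly.
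\item Let $1<\sigma<r$ be non-integers and $\kappa>0$, and let $R$ and the neighborhood
depend also on them. If $f,\varphi\in C^r$, then in (ii) we can have
$|g_n|_\sigma+|\hol(g_n,\cdot)|_\sigma\le\tau_n^{-\kappa}$ on $B(x_n,\sqrt{\tau_n})$, in the
unscaled coordinate, for large $n$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $y\in\cC$ with $\delta_i<|y|\le\delta_{i-1}$, and take $g\in\cG_i$ with $g(0)$ within
$\delta_i/4$ of $-\delta_iy/|y|$. Since
$|g(y)-y-g(0)|\le2\eta_i\delta_{i-1}\le\delta_i/4$, we get $|g(y)|\le|y|-\delta_i/2$. So at
most $1/\mu$ elements of $\cG_i$ bring $y$ within $\delta_i$ of $0$. If $|y|\le\delta_j$, we
do this for $i=j+1,\dots,k$ and obtain $T_y\in G$ with
\begin{equation}\label{descent}
|T_y(y)|\le\delta_k,\qquad \|DT_y-I\|\le4\eta_j/\mu\ \text{ on }B(y,\rho_k/4).
\end{equation}
An arbitrary $x\in\R^d$ can be moved into $B(0,\delta_0)\subset\cC$ by an integer translation
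and two legs whose length is bounded in terms of $\delta_0$. By \ref{S1} we thus get $T_x$
with $|T_x(x)|\le\delta_k$ and $\|DT_x-I\|\le5\eta/\mu$ on $B(x,\rho_k/8)$.

Given a small $\delta$, choose $k$ with $\delta_k\le\delta^2/4<\delta_{k-1}$. Then
$\rho_k\ge\delta^{3b}$, which is much larger than $\sqrt\delta$. For $\eta$ small,
$g=T_y^{-1}T_x$ satisfies (i).

For (ii) take $\delta=\tau_n$, $y_n=\tau_nDT_{x_n}(x_n)v$ and
$g_n=T_{x_n}^{-1}T_{y_n}^{-1}T_{x_n}$. Since $y_n\to0$, we can use \eqref{descent} with
$j\to\infty$. So $T_{y_n}(z)=z-y_n+o(\tau_n)$ for $|z|=O(\tau_n)$. Also
$[DT_{x_n}]_\gamma\le K\rho_k^{-\gamma}$, so $T_{x_n}$ is affine up to $o(\tau_n)$ on balls of
radius $O(\tau_n)$ about $x_n$. This proves (ii).

For (iii) we first bound the elements of $\cG_k$. Call $K_1z/\rho_k$ the $k$-th coordinate
on $\cC$, where $K_1$ is a large constant depending on $f$ and $\varphi$. We claim that, in
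this coordinate, each $g\in\cG_k$ has all its derivatives of orders in $(1,\sigma]$ bounded
by $1$ on $B(0,\rho_k)$, and $|\hol(g,\cdot)|_\sigma\le1/\rho_k$ there. For $k=0$ this follows
from Lemma~\ref{smooth} if $K_1$ is large. We may also assume that, in all these
coordinates, $|\varphi|_\sigma$ and the same derivatives of $f^{\pm1}$ are bounded by $1$.

The map $g^*$ is a composition of at most $3\mu^{-a}$ maps $f^{\pm1},g^{\pm1},g'^{\pm1}$,
and its partial compositions have derivative at most $2\Lambda^{2m}$. By the cocycle
identity, $\hol(g^*,\cdot)$ is a signed sum of as many terms. Each is one of $\varphi$,
$\hol(g,\cdot)$, $\hol(g',\cdot)$ composed with a partial composition. Lemma~\ref{comp} with
$D=\mu^{-3a}$ gives, on $B(0,\rho_{k+1})$ and in the $k$-th coordinate,
\[
|g^*|_\sigma\le\mu^{-7aN},\qquad |\hol(g^*,\cdot)|_\sigma\le\mu^{-7aN}/\rho_k.
\]
Passing to the next coordinate multiplies the derivative of $g^*$ of order $j$ by
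$\mu^{b(j-1)}$, and decreases $|\hol(g^*,\cdot)|_\sigma$. So the claim follows by induction
if $7aN\le b\min\{1,\sigma-1\}$.

Return to the original coordinate. The map $g_n$ is a product of $O(k)$ factors, and its
partial products have bounded derivative. For each factor, both the map and its holonomy
functional have $|\cdot|_\sigma\le K\rho_k^{-\sigma-1}$. By Lemma~\ref{comp} the quantity in
(iii) is at most $(Kk\rho_k^{-\sigma-1})^{N+1}$. Since $\rho_k\ge\tau_n^{3b}$ and
$k=O(|\log\tau_n|)$, it suffices to have $3b(\sigma+1)(N+1)<\kappa$.
\end{proof}

\subsection{Using Loops to Move in Straight Lines}

Let $\cL\subset G_0$ be the group of words whose legs add up to $0$. We call its elements
\emph{loops}. They preserve every central leaf, and $\cL$ is normal in $G$. The orbit
$\cL0$ is the intersection of $\cC$ with the accessibility class of $0$ in $\R^d$.

A \emph{family} of loops is given by a fixed number of legs, alternately in $S$ and $U$, that
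depend continuously on a parameter in a compact space. Products, inverses and conjugates of
families are families. The next definition is modeled on Goto's proof \cite{Go} of Yamabe's
theorem on arcwise connected subgroups of Lie groups.

\begin{Def}
A unit vector $e\in C$ is \emph{tangent} if there are points $x_n\in\cC$, positive
$\tau_n\to0$, a constant $K_0$, and families $w_n(t)$, $t\in[0,1]$, with $w_n(0)=\id$, such that
\begin{itemize}
\item $w_n(t)$ is $K_0$-Lipschitz on $\cC$ and $|w_n(t)x_n-x_n|\le K_0\tau_n$ for all $t$;
\item $Dw_n(1)\to I$ uniformly on $\cC$, and $(w_n(1)x_n-x_n)/\tau_n\to e$.
\end{itemize}
\end{Def}

The families $w_n(1-t)w_n(1)^{-1}$, at the points $w_n(1)x_n$, show that $-e$ is then tangent
too. From now on we use Theorem~\ref{transl} with $\theta=1/(12c\,2^c)$.

\begin{lem}\label{push}
Let $e$ be tangent and $\omega>0$. Let $z(\zeta)\in\cC$ and $l(\zeta)\in\R$ be continuous
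functions on a compact space. Then there is a family of loops $w(\zeta)$ with
\[
|w(\zeta)z(\zeta)-z(\zeta)-l(\zeta)e|\le|l(\zeta)|/(4c)+\omega.
\]
\end{lem}

\begin{proof}
\emph{Step 1: one small ball.} Put $T=4+2\sqrt c$. We find arbitrarily small $\delta$, a point
$x$, and a family $\Phi(t,z)$, for $t\in[0,1]$ and $|z-x|\le T\delta$, such that
\begin{equation}\label{local}
\Phi(0,z)=\id,\qquad |\Phi(t,z)z-z-t\delta e|\le\theta\delta.
\end{equation}
Work in the coordinate $x_n+\tau_nz$. For $y\in C$, conjugate $w_n$ by the maps of
Theorem~\ref{transl}(ii) that tend to the translation by $y$. We get families $w_{n,y}$ such
that, on any given compact set and for $n$ large,
\begin{equation}\label{wy}
|w_{n,y}(t)z-z|\le(K_0+1)(1+|z-y|),\qquad w_{n,y}(1)z=z+e+o(1).
\end{equation}
We will make $p$ such steps, arranged so that only boundedly many use a parameter other than
$0$ or $1$.

For $0\le j<p$ consider the grid of unit cubes with vertices in $\Z^c+\frac jp(1,\dots,1)$.
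Let $\{\psi_{j,y}\}$ be a partition of unity indexed by the centers $y$ of these cubes, with
$\psi_{j,y}$ supported within $1/(4p)$ of its cube. Let $\langle t\rangle$ be the point of
$[0,1]$ nearest to $t$. Define $\Phi(t,z)$ by applying, for $j=0,\dots,p-1$ in turn, the loop
\[
\prod_y w_{n,y+je}\big(\langle pt-j\rangle\,\psi_{j,y}(z)\big),
\]
with the $y$ in a fixed order. For $|z|\le Tp$ only finitely many $y$ occur.

Fix $(t,z)$. Each coordinate of $z$ is within $1/(4p)$ of a wall for at most one $j$, and
$0<pt-j<1$ for at most one $j$. So with at most $c+1$ exceptions, stage $j$ is a single
$w_{n,y+je}(1)$ if $j+1\le pt$, and is the identity if $j\ge pt$. Let $E_j$ be the distance
from $z+\min\{j,pt\}e$ to the image of $z$ after $j$ stages. By \eqref{wy},
$E_{j+1}\le E_j+o(1)$ at an ordinary stage. A nontrivial exceptional stage has $j<pt$ and at
most $2^c$ nontrivial factors, centered within $\sqrt c$ of $z+je$. There
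$1+E_{j+1}\le K(1+E_j)$, with $K$ depending only on $K_0$ and $c$. Hence $E_p\le K_2$ for $n$
large, with $K_2$ independent of $p$. Choosing $p\ge K_2/\theta$, $x=x_n$ and $\delta=p\tau_n$
gives \eqref{local}.

\medskip\noindent\emph{Step 2: the whole leaf.} For each $y\in\delta\Z^c\subset\cC$ take $g$
from Theorem~\ref{transl}(i) and put $\Phi_y(t,z)=g\,\Phi(t,g^{-1}z)\,g^{-1}$. For
$|z-y|\le T\delta/2$ this satisfies \eqref{local} with $3\theta$ in place of $\theta$. Extend
$\Phi_y$ to all $z$ by retracting onto that ball. Let $\{\psi_y\}$ be a partition of unity
such that $\psi_y$ vanishes outside the open cube of side $2\delta$ centered at $y$.

Starting from $z$, run through the $y$ in a fixed order, and apply to the current point $z'$
the loop $\Phi_y(t\psi_y(z),z')$. At most $2^c$ of these loops are nontrivial. The current
point stays within $2\delta$ of $z$, so it lies in the ball where the estimate is valid. The
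final point is $z+t\delta e$ up to an error $3\cdot2^c\theta\delta=\delta/(4c)$, and it is $z$
if $t=0$. For $z$ in a compact set the product of these loops is a family.

If $l\ge0$, repeat this move with $t=\langle l(\zeta)/\delta-i\rangle$ for $i=0,1,\dots$. The
total error is at most $(l+\delta)/(4c)$. In general treat the positive part of $l$ with $e$
and the negative part with $-e$.
\end{proof}

\subsection{The Graph Property}

\begin{thm}\label{graph}
There is a subspace $V\subset C$ such that the orthogonal projection $\pi:\cL0\to V$ is a
bijection. Moreover, each bounded subset of $\cL0$ is contained in $\{w(\zeta)0\}$ for one
family of loops $w$.
\end{thm}

\begin{proof}
Let $V$ be the span of a maximal orthonormal set of tangent vectors (possibly empty). Apply
Lemma~\ref{push} once for each of them. For continuous $z(\zeta)\in\cC$ and $v(\zeta)\in V$,
and any $\omega>0$, we get a family with
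\begin{equation}\label{pushV}
|w(\zeta)z(\zeta)-z(\zeta)-v(\zeta)|\le|v(\zeta)|/4+\omega.
\end{equation}
Take $z=0$, $\omega=1$, and let $\zeta=v$ range over the closed ball of radius $2D+2$ in $V$.
If $v_0\in V$ and $|v_0|\le D$, then $v\mapsto v_0+v-\pi w(v)0$ maps this ball to itself. By
Brouwer's theorem $v_0=\pi w(v)0$ for some $v$. So it only remains to show that $\pi$ is
injective on $\cL0$.

Suppose $x\in\cL0$ and $w\in\cL$ satisfy $wx\ne x$ and $\pi wx=\pi x$. Let $w^t$ be $w$ with
all legs multiplied by $t$, and put $\omega=|wx-x|/10$. Let $B$ be a large closed ball about
$0$ in $V$. By \eqref{pushV} there is a family $\Phi$ on $[0,1]\times B$ such that
$\phi(t,v)=\Phi(t,v)x$ satisfies
\[
|\phi(t,v)-w^tx-v|\le|v|/4+\omega.
\]
For each $t$ the map $v\mapsto v-\pi(\phi(t,v)-x)$ sends $B$ to itself. Browder's theorem
\cite{Br} says that, for such a continuous one-parameter family, the set of pairs $(t,v)$ with
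$v$ fixed contains a compact connected set $Z$ meeting both $t=0$ and $t=1$. We have
$\phi(Z)\subset x+V^\perp$. At points of $Z$ with $t\in\{0,1\}$ we have $|v|\le|v|/4+\omega$,
so there $\phi$ is within $3\omega$ of $x$ and of $wx$ respectively. Thus $\phi$ is not constant
on $Z$.

Fix $\zeta_0\in Z$. For small $\tau>0$ let $Z_\tau$ be the component of $\zeta_0$ in
$\{\zeta\in Z:|\phi(\zeta)-\phi(\zeta_0)|\le\tau\}$. A component of a proper closed subset of a
continuum meets the boundary of that subset. So there is $\zeta_\tau\in Z_\tau$ with
$|\phi(\zeta_\tau)-\phi(\zeta_0)|=\tau$. Choose decreasing $\tau_n$ with
$\tau_{n+1}/\tau_n\to0$, such that $\zeta_{\tau_n}$ converges and
$(\phi(\zeta_{\tau_n})-\phi(\zeta_0))/\tau_n$ tends to a unit vector $e\perp V$.

Both $\zeta_{\tau_{n+1}}$ and $\zeta_{\tau_n}$ lie in the connected set $Z_{\tau_n}$. So there is
a path $\xi_n$ from the first to the second in the open subset
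$\{|\phi-\phi(\zeta_0)|<2\tau_n\}$ of $[0,1]\times B$. Put
\[
w_n(t)=\Phi(\xi_n(t))\,\Phi(\xi_n(0))^{-1},\qquad x_n=\phi(\xi_n(0)).
\]
By \ref{S2} and compactness these maps are uniformly Lipschitz. Also $Dw_n(1)\to I$, because the
two endpoints of $\xi_n$ have the same limit. Finally $|w_n(t)x_n-x_n|\le3\tau_n$ and
$(w_n(1)x_n-x_n)/\tau_n\to e$. Hence $e$ is tangent, which contradicts maximality.
\end{proof}

\section{Proof of Theorems~\ref{A} and~\ref{B}}

\subsection{Constructing the Solution}\label{solution}

Here $f$ need only be $C^1$-close to $F$. Let $\varphi$ be $\alpha$-H\"older, let $\nu<1$, and let
$R$ be large. We record all $su$-paths from $x$ in the set
\[
\Sigma(x)=\{(wx-x,\ \hol(w,x)):w\in G_0\}\subset\R^d\times\R.
\]
It depends only on $x$ modulo $\Z^d$, and
\begin{equation}\label{shift}
\Sigma(wx)=\Sigma(x)-(wx-x,\ \hol(w,x))\qquad(w\in G_0).
\end{equation}
The point of the next lemma is that its constant does not depend on the number of legs of the
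word $w$.

\begin{lem}\label{hausdorff}
Let $x,x'$ lie in one central leaf at small distance $\delta$. For every point of $\Sigma(x')$
there is a point of $\Sigma(x)$ that differs from it by at most $K\delta^\nu$ in the first
coordinate and $K[\varphi]_\alpha\delta^{\nu\alpha}$ in the second. All the sets $\Sigma(x)$,
$x\in\R^d$, are at uniformly bounded Hausdorff distance from $\Sigma(0)$.
\end{lem}

\begin{proof}
First let $g\in G$ have at most $2c+2$ legs of length at most $\delta^{-2N_0}$, and suppose it
moves $x$ by at most $2\delta$ inside its central leaf. We show that each point of $\Sigma(x)$ is
close to a point of $\Sigma(gx)$, with the stated bounds.

Let $w\in G_0$ and $y=wx$. Theorem~\ref{density} gives $g_1$ with $g_1y$ within $\delta$ of $x$ in
$\W^c(x)$. Put $\tilde g=g_1^{-1}gg_1$. Apply Lemma~\ref{leg} along the legs of $g$ to the pair
$g_1y,\,x$. It shows that $gg_1y$ is close to $gx$, and hence to $g_1y$. Apply it again along the
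legs of $g_1^{-1}$ to the pair $gg_1y,\,g_1y$. For $R$ large, all the distances that occur are at
most $\delta^\nu$. So $|\tilde gy-y|\le\delta^\nu$, and
\begin{multline*}
\hol(\tilde g,y)-\hol(g,x)=\big[\hol(g,g_1y)-\hol(g,x)\big]\\
+\big[\hol(g_1^{-1},gg_1y)-\hol(g_1^{-1},g_1y)\big]
\end{multline*}
is $O([\varphi]_\alpha\delta^{\nu\alpha})$. The elements $g$ and $\tilde g$ have the same component
in $\Z^d$, so $w'=\tilde gwg^{-1}$ lies in $G_0$. It sends $gx$ to $\tilde gy$, and
\[
\hol(w',gx)=\hol(w,x)+\hol(\tilde g,y)-\hol(g,x).
\]
This gives the required point of $\Sigma(gx)$.

Now put $x_0=x$, and use Theorem~\ref{density} to find $x_{j+1}=g_jx_j$ in $\W^c(x')$ within
$\delta^{2^{j+1}}$ of $x'$. Apply the above to $g_j^{-1}$ at $x_{j+1}$, with $\delta^{2^j}$ in place
of $\delta$, and sum the errors. Every point of every $\Sigma(x_j)$ is then close to $\Sigma(x)$,
with the stated bounds. Each point of $\Sigma(x')$ is the limit of the points of $\Sigma(x_j)$ given
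by the same word. This proves the first assertion.

The second follows from the first and \eqref{shift}, since two bounded legs take the unit cube into
a bounded part of $\cC$.
\end{proof}

\begin{lem}\label{criterion}
Suppose that
\begin{equation}\label{bdd}
\sup\{|\hol(w,0)|:\ w\in G_0,\ |w0|\le D\}<\infty\quad\text{for every }D.
\end{equation}
Then \eqref{coh} has a solution with $[u]_{\nu\alpha}\le K[\varphi]_\alpha$, where $K$ does not
depend on $\varphi$.
\end{lem}

\begin{proof}
Let $\Sigma=\Sigma(0)$, which contains $0$. By \eqref{shift} and Lemma~\ref{hausdorff}, the set
$\Sigma-\Sigma$ lies in a bounded neighborhood of $\Sigma$. By \eqref{equiv}, and because $f-F$ is
bounded and $f(0)=0$, so does $(F\times1)\Sigma$. Hence so does the image of $\Sigma$ under any fixed
integer polynomial in $F\times1$. By Cayley--Hamilton,
\[
\chi(F\times1)(y,t)=(0,\chi(1)t).
\]
So for every $(y,t)\in\Sigma$, the point $(0,\chi(1)t)$ is at uniformly bounded distance from
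$\Sigma$. As $\chi(1)\ne0$, condition \eqref{bdd} shows that $t$ is bounded on all of $\Sigma$. By
Lemma~\ref{hausdorff}, $\hol$ is bounded on $G_0\times\R^d$.

As in the Gottschalk--Hedlund theorem, put
\[
u(x)=-\sup_{w\in G_0}\hol(w,x).
\]
This function is $\Z^d$-periodic and satisfies \eqref{transfer}. It is $\nu\alpha$-H\"older along
central leaves by Lemma~\ref{hausdorff}, and $\alpha$-H\"older along stable and unstable leaves by
\eqref{transfer}, always with constant $K[\varphi]_\alpha$. Two points at small distance $\delta$ are
joined by a stable, an unstable and a central segment of length $O(\delta)$. This gives the estimate.

By \eqref{equiv} and \eqref{transfer}, the continuous function $\varphi-u\circ f+u$ is $G$-invariant.
By Theorem~\ref{density} it is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(i)]
If there is a continuous solution, \eqref{transfer} gives \eqref{bdd}. By \eqref{transfer} and
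Theorem~\ref{density}, it differs by a constant from the solution in Lemma~\ref{criterion}.
Closedness follows from the estimate and the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(ii) and of existence in Theorem~\ref{A}]
In both cases each bounded subset of $\cL0$ is covered by one family of loops. For Theorem~\ref{A}
this is Theorem~\ref{graph}. If $f$ is jointly integrable, the $su$-leaf of $0$ is a graph of small
slope over $S\oplus U$. It meets $\cC$ only once, so $\cL0=\{0\}$.

Let $w\in G_0$ with $|w0|\le D$. There is a word $w_1$ with two bounded legs such that
$w_1w\in\cL$. The point $w_1w0$ is bounded, so it equals $w_20$, where the number and the lengths of
the legs of $w_2$ are bounded in terms of $D$. The word $w_2^{-1}w_1w$ fixes $0$. By \eqref{pcf},
$\hol(w,0)=\hol(w_1^{-1}w_2,0)$, which is bounded in terms of $D$. So Lemma~\ref{criterion} applies.
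\end{proof}

\subsection{Regularity of the Solution}\label{regularity}

We now prove the last assertion of Theorem~\ref{A}. If $r\le1$, it follows from Theorem~\ref{B}(i)
with $\nu=s/r$. Otherwise, after increasing $s$ and decreasing $r$, we may assume
$k<s<\sigma<r<k+1$ for an integer $k\ge1$. Fix $0<\kappa<(\sigma-s)/(k+1)$. By Theorem~\ref{B}(i) we
may assume that $u$ is $\frac12$-H\"older.

Let $\mathcal P$ be the space of polynomials of degree at most $k$ on $C$, and put
\[
E(\delta)=\sup_{x\in\R^d}\ \inf_{Q\in\mathcal P}\ \sup_{B(x,\delta)}|u-Q|,
\]
with balls taken in central leaves. This function is bounded, and $E(\delta)\le K\delta^{1/2}$.

\begin{lem}\label{campanato}
$E(\delta)\le K\delta^s$.
\end{lem}

\begin{proof}
We use a blow-up argument, as in \cite{Si}. Suppose $E(\delta_n)/\delta_n^s\to\infty$. Let
$\Omega(t)=\max\{t^s,t^{1/2}\}$, which is submultiplicative. Choose $\tau_n$ at which the bounded
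function $\tau\mapsto E(\tau)/\Omega(\tau/\delta_n)$ is at least half its supremum, and put
$E_n=E(\tau_n)$. Then
\begin{equation}\label{peak}
E(t\tau_n)\le2E_n\Omega(t)\ \ (t>0),\qquad
E_n/\tau_n^s\ge\tfrac12E(\delta_n)/\delta_n^s\to\infty.
\end{equation}
In particular $\tau_n\to0$. Choose $x_n$ so that the best approximation $Q_n\in\mathcal P$ to $u$ on
$B(x_n,\tau_n)$ has error at least $E_n/2$, and put
\[
u_n(z)=(u-Q_n)(x_n+\tau_nz)/E_n.
\]
On the unit ball, $|u_n|\le1$ and $u_n$ is at distance at least $\frac12$ from $\mathcal P$. On any
ball of radius $t$, it is within $2\Omega(t)$ of $\mathcal P$.

The approximating polynomials on concentric balls of radii $t$ and $2t$ have $j$-th derivatives that
differ by $O(\Omega(t)t^{-j})$. Summing over dyadic $t\le1$ shows that the $u_n$ are uniformly
$\frac12$-H\"older on compact sets. Summing over dyadic $t\ge1$, and using $s>k$, gives
$|u_n(z)|\le K(1+|z|)^s$. The same sum, stopped at $t\approx1/\tau_n$ where we use that $u$ is bounded,
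shows that all derivatives of $Q_n$ at $x_n$ are $O(E_n\tau_n^{-s})$. A subsequence of $u_n$ therefore
converges locally uniformly to some $u_\infty\notin\mathcal P$ with $|u_\infty(z)|\le K(1+|z|)^s$.

Fix $v\in C$, and take $g_n$ from Theorem~\ref{transl}(ii) and (iii). By \eqref{transfer},
\[
(u-Q_n)\circ g_n-(u-Q_n)=\hol(g_n,\cdot)+Q_n-Q_n\circ g_n.
\]
The right side has $|\cdot|_\sigma\le KE_n\tau_n^{-s-(k+1)\kappa}$ on $B(x_n,\sqrt{\tau_n})$. On balls
of radius $O(\tau_n)$ it therefore differs from its Taylor polynomial of degree $k$ by
$O(E_n\tau_n^{\sigma-s-(k+1)\kappa})=o(E_n)$. Dividing by $E_n$ and passing to the limit gives
$u_\infty(\cdot+v)-u_\infty\in\mathcal P$.

As $v$ is arbitrary, the distributional derivatives of $u_\infty$ of order $k+1$ are translation
invariant. So $u_\infty$ is a polynomial. Its growth forces $u_\infty\in\mathcal P$, a contradiction.
\end{proof}

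By Campanato's characterization of H\"older spaces \cite{Ca}, the lemma says that $u$ is uniformly
$C^s$ along central leaves. It is uniformly $C^s$ along stable and unstable leaves, since the series in
\eqref{transfer} can be differentiated term by term along them \cite{LMM}.

Journ\'e's lemma states that, for non-integer $s$, a function which is uniformly $C^s$ along two
transverse foliations with uniformly $C^s$ leaves is $C^s$, with uniform bounds (\cite{Jo}; see
\cite{Wi} for leaves of finite smoothness). We apply it to $\W^s$ and $\W^c$ inside the leaves of
$\W^{cs}$, and then to $\W^{cs}$ and $\W^u$. So $u$ is $C^s$, and Theorem~\ref{A} is proved.\qed

\appendix
\section{Appendix}

\subsection{Some Regularity Must Be Lost}

Veech \cite{Ve} already observed a loss of regularity for non-hyperbolic automorphisms. It occurs at
every exponent.

\begin{thm}
Let $F$ be ergodic and not hyperbolic, and let $r>0$. There is $\varphi\in C^r$ such that, for $f=F$,
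equation \eqref{coh} has a continuous solution but no $C^r$ solution.
\end{thm}

\begin{proof}
The $C^r$ functions of the form $u\circ F-u$ with $u$ continuous form a closed subspace, by
Corollary~\ref{C}. If the statement failed, the open mapping theorem would give
$\|u\|_{C^r}\le K\|u\circ F-u\|_{C^r}$ for all $u\in C^r$ of mean zero.

Since $F$ has an eigenvalue of modulus one, some $\xi\in\R^d$ has an orbit under the transpose of $F$
that is bounded away from $0$ and $\infty$. Let $k_n\in\Z^d$ be nearest to $n\xi$, and put
\[
u(x)=\sum_{j=0}^{J-1}\cos(2\pi k_n\cdot F^jx).
\]
For fixed $J$ and large $n$, all frequencies of $u$ and $u\circ F$ are comparable to $n$, with constants
independent of $J$. The sum for $u\circ F-u$ telescopes, so $\|u\circ F-u\|_{C^r}\le Kn^r$. As $u$ has no
frequency below $n/K$, we also have $\|u\|_{C^0}\le Kn^{-r}\|u\|_{C^r}$. Hence $J=u(0)\le K$ for every
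$J$, which is absurd.
\end{proof}

\subsection{Some Bunching Is Needed}

Let $F_1\in SL(3,\Z)$ have eigenvalues $0<\lambda_1<1<\lambda_2<\lambda_3$, and let $F_2\in SL(2,\Z)$ have
an eigenvalue larger than $\lambda_3$. Take $F=F_1\times F_2$, with center spanned by the eigenvectors of
$\lambda_2$ and $\lambda_3$. It is partially hyperbolic, and it is Katznelson irreducible because $F_1$ is
irreducible.

Every $su$-cycle projects to a cycle inside a single stable line of $F_1$. So every H\"older function of
the first factor has vanishing periodic cycle functionals. If such a function has different averages on
two periodic orbits, then \eqref{coh} has no solution.

\end{document}
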